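\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{\bf Who Sets the Agenda?\\ A Square-Root Law for Limited Attention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A receiver who can absorb only a few numbers consults experts about an $n$-dimensional decision. With one generic expert, her priorities dictate the agenda: to learn a single issue of his own choosing, he must hear all $n$ numbers. I show that a second expert lowers this cost to the order of $\sqrt n$. With $m\ge2$ generic experts, biased or not, the least attention with which $q$ given issues can be communicated in equilibrium is
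\[
\sqrt{\tfrac{m}{m-1}\,qn}+O(q+m)
\]
for even $q$. For odd $q$ it lies between the values of this expression at $q$ and $q+1$. The threshold also governs payoffs. If attention falls short of it by more than a factor of order $\sqrt{\log n}$, a typical receiver who cares about $q$ issues gets a vanishing share of the value of information in every equilibrium.
\end{abstract}

\section{Introduction}

An executive with little time depends on others to tell her story in a few figures, and whoever chooses the figures chooses what the organization responds to. One common remedy is to consult several people. But the executive's time must then be divided among them, and each has her own view of which mistakes matter. This paper asks whether a decision maker can control the agenda in this way, and how much attention it costs.

The question comes from \citet{LR}. In their model a receiver responds linearly to $k$ numbers reported by one sender about an $n$-dimensional state. The two agree on the ideal action but weigh errors differently. Lipnowski and Ravid show that the issues discussed in equilibrium are eigenvectors of the sender's loss matrix, whatever the receiver cares about. For a generic sender, this leaves the receiver one way to learn exactly an issue that he picks, which is to listen to everything. If the sender also has a generic bias, no equilibrium with $k\geq1$ exists.

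I keep their model and replace the sender by a committee whose members share the $k$ numbers. The main result is that the receiver can then put any $q$ issues on the agenda with attention of order $\sqrt{qn}$, and that he cannot do so with less. Suppose, for instance, that a decision has $10{,}000$ dimensions and the receiver wants one particular statistic. One generic unbiased sender must report $10{,}000$ numbers. Two such senders can do the job with $199$ numbers between them. No generic committee, however large, can do it with fewer than $100$.

The reason a committee helps is simple. A sender who controls one direction of the action is tempted to use it to repair errors in a second direction, which depends on her priorities. She is honest if that second direction is also on the agenda, because then no error remains there to repair. A lone sender has to cover the second direction herself, which creates a third, and so on until the whole state has been reported. In a committee a colleague can cover it, and the colleague's temptation points elsewhere. Each pair of numbers reported by different senders supplies a degree of freedom for closing this chain. There are about $k^2$ such pairs, and each issue the receiver insists on uses up about $n$ of them.

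Theorem~\ref{thm:threshold} shows that this count is the right one. That it is necessary follows from a dimension argument. Sufficiency is the main difficulty, because the equilibrium conditions are nonlinear and counting unknowns does not produce a real solution. I obtain one from a topological obstruction. Theorem~\ref{thm:sqrt} turns the result into the square-root law in the abstract. For even $q$ that is small relative to $n$, the law identifies the leading constant: enlarging the committee from two members to any number saves a factor of at most $\sqrt2$.

These results concern exact communication, so one might hope that much less attention would serve almost as well. Theorem~\ref{thm:payoff} rules this out. For a receiver whose priorities are randomly oriented, the best equilibrium payoff rises from almost nothing to almost everything within a factor of order $\sqrt{\log n}$ of the threshold.

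\paragraph{Related literature.}
The closest papers are \citet{LR}, which has one sender and $k<n$, and \citet{Battaglini}, which has two biased senders and $k=n$. Battaglini obtains full revelation by letting each sender control directions along which her bias is irrelevant. I use his idea to handle biases. What is new here is the incentive problem caused by the dimensions that nobody reports, which is absent when $k=n$. Later work on multi-sender cheap talk studies the robustness of full revelation \citep{AT,LevyRazin,MMN}. Work on restricted communication with one sender includes \citet{LT}, who limit Shannon capacity, and \citet{KGY}, who study when linear equilibria exist.

Measuring communication by the dimension of the message space goes back to \citet{MountReiter}. \citet{RR} and \citet{FS} ask how much extra communication incentives require when a designer can commit to a mechanism. Theorem~\ref{thm:sqrt} answers a question of that kind for a receiver who cannot commit.

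Several tools are borrowed. The construction in Proposition~\ref{prop:relay} is a form of the baby-step, giant-step scheme of \citet{PS}. A similar product threshold, with a similar gap between real and complex solutions, appears in pole placement by output feedback \citep{BB,Wang}. The vector bundle in the appendix is of the type used to study subrepresentations of quivers \citep{CB}. The passage from a complex problem to a real one of twice the size follows \citet{FK} and \citet{FM}. I know of no earlier result on the attention that a committee of strategic senders requires.

\section{A committee with limited airtime}

A receiver (he) chooses an action $a\in\R^n$, where $n\ge2$. The state $\omega\in\R^n$ has mean zero and a nonsingular covariance matrix, which I take to be the identity by a change of coordinates. Its distribution is otherwise arbitrary. Senders $i=1,\dots,m$ (each she) observe $\omega$. The payoffs of the receiver and of sender $i$ are
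\[
\omega^\top R\,\omega-(a-\omega)^\top R\,(a-\omega)
\quad\text{and}\quad
-(a-\omega-b_i)^\top S_i\,(a-\omega-b_i),
\]
where $R$ and the $S_i$ are positive definite. The matrix $S_i$ describes sender $i$'s priorities and $b_i\in\R^n$ is her bias.

Sender $i$ reports a vector $x_i\in\R^{k_i}$, where $k_i\ge0$. The receiver's total \textbf{attention} is $k=\sum_ik_i$. Simultaneously with the senders, he chooses a default $a_0\in\R^n$ and an $n\times k$ matrix $D=[D_1\cdots D_m]$ of rank $k$. The resulting action is
\[
a=a_0+\textstyle\sum_iD_ix_i .
\]
A sender's strategy is a square-integrable function of the state. In an \textbf{equilibrium}, each sender's report is optimal in every state given the other strategies, and $(a_0,D)$ maximizes the receiver's expected payoff. With one unbiased sender this is the model of \citet{LR}, in their version with a default action.

Call $W_i=\ran D_i$ sender $i$'s \textbf{portfolio}, and call $W=W_1\oplus\dots\oplus W_m$ the \textbf{agenda}. Write $P_W$ for the orthogonal projection onto $W$. A \textbf{target} is a subspace $T\subseteq\R^n$ of dimension $q\ge1$, which represents $q$ issues that the receiver wants to get right. An equilibrium \textbf{communicates} $T$ if $t\cdot a=t\cdot\omega$ almost surely for every $t\in T$.

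I treat two cases together. An \emph{unbiased} committee has all $b_i=0$ and is described by $(S_i)_i$. A \emph{biased} committee is described by $(S_i,b_i)_i$. In either case, a property holds for a \textbf{generic} committee if it holds outside a semialgebraic set of parameters of lower dimension. Such a set is nowhere dense and Lebesgue null.

\section{A three-product example}

An owner allocates money to three products and cares mostly about the total, so his target is spanned by $r=(1,1,1)^\top$. Two unbiased managers have priorities
\[
S_1=\diag(1,2,3)\quad\text{and}\quad S_2=\diag(1,3,2).
\]
If the owner consults only one of them, every equilibrium has her reporting the ideal budgets of some of the products. To learn the total he must hear all three.

Now let each manager report one number. The first moves the budgets along $r$, and the second moves them along $d=(-2,1,4)^\top$. These vectors span the plane $W$ orthogonal to $\nu=(1,-2,1)^\top$. Suppose the reports are the coefficients of $P_W\omega$ in the basis $r,d$. The remaining error is then a multiple of $\nu$. Since
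\[
r^\top S_1\nu=1-4+3=0\quad\text{and}\quad d^\top S_2\nu=-2-6+8=0,
\]
neither manager gains by changing her report. The error is uncorrelated with the reports, so the owner cannot improve on his rule either. Because $r\cdot\nu=0$, he gets the total exactly right with two numbers.

Neither manager would report honestly on her own. The first would use the total to correct errors in the direction $S_1r=(1,2,3)^\top$. She refrains because her colleague's report has already removed those errors.

\section{What can a committee talk about?}

The example contains the general equilibrium condition. Proofs are in the appendix.

\begin{proposition}\label{prop:char}
Let $W=W_1\oplus\dots\oplus W_m$ with $\dim W_i=k_i$.
\begin{enumerate}[(i)]
\item The $W_i$ are the portfolios of some equilibrium if and only if
\begin{equation}\label{eq:IC}
S_iW_i\subseteq W\quad\text{and}\quad W_i\perp S_ib_i\qquad\text{for every }i.
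\end{equation}
\item If \eqref{eq:IC} holds, one such equilibrium has $a=P_W\omega$. It communicates $W$ and gives the receiver $\Tr(RP_W)$. No equilibrium with agenda $W$ gives him more or communicates a target not contained in $W$.
\item If in addition the spaces $S_iW_i$ span $W$, the senders have a unique equilibrium response to the receiver's rule in (ii).
\end{enumerate}
\end{proposition}

I call an equilibrium as in (iii) \textbf{regular}. For one unbiased sender, \eqref{eq:IC} says that $W$ is invariant under $S_1$, which is the characterization of \citet{LR}. Generically that leaves finitely many agendas. For a committee, $S_i$ need only map sender $i$'s own portfolio into the agenda. The receiver's priorities still do not appear in the condition, but there are now many more agendas for him to choose from.

\section{How long must you listen?}

An agenda has $k(n-k)$ degrees of freedom. Sender $i$'s incentives impose $k_i(n-k)$ equations, so together the senders use up all of them. What remains is the freedom to divide the agenda into portfolios, which has dimension
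\[
\textstyle\sum_ik_i(k-k_i)=k^2-\sum_ik_i^2 .
\]
Requiring the agenda to contain the target imposes $q(n-k)$ further equations. The first theorem says that, up to rounding, comparing these two numbers decides the matter.

\begin{theorem}\label{thm:threshold}
Fix a target $T$ of dimension $q$ and capacities $k_1,\dots,k_m$ with $q\le k<n$. Let $\kappa=\max_ik_i$. The following hold for a generic committee, unbiased or biased.
\begin{enumerate}[(i)]
\item If some equilibrium communicates $T$, then
\[
q(n-k)\le k^2-\textstyle\sum_ik_i^2 .
\]
\item Suppose $q$ and all the $k_i$ are even. Let $\delta=0$ if the committee is unbiased and $n$ is even, and let $\delta=1$ otherwise. If
\begin{equation}\label{eq:suff}
\lfloor k/q\rfloor\,(k-\kappa-2\delta)\ge n-k,
\end{equation}
then some regular equilibrium communicates $T$.
\end{enumerate}
\end{theorem}

Suppose the senders are unbiased and have equal capacities, that $n$, $q$ and the $k_i$ are even, and that $q$ divides $k$. Then the two parts coincide, and $T$ can be communicated if and only if
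\[
q(n-k)\le\big(1-\tfrac1m\big)k^2 .
\]
In the case $q=k$ the receiver dictates the entire agenda, and so obtains the best outcome his attention allows. The condition becomes $k\ge\frac{m}{2m-1}n$. He needs two thirds of the dimensions with two senders, and more than half with any number.

The more relevant case has $q$ much smaller than $n$. Let $k^*(T)$ be the least total attention, over all ways of dividing it, at which some equilibrium communicates $T$. For one generic unbiased sender, part (i) gives $k^*(T)=n$. Let $\bar q$ be $q$ rounded up to an even number.

\begin{theorem}[Square-root law]\label{thm:sqrt}
Fix a target $T$ of dimension $q$. For a generic committee of $m\ge2$ senders, unbiased or biased,
\[
\sqrt{\tfrac{m}{m-1}\,qn}-q\;\le\;k^*(T)\;\le\;\sqrt{\tfrac{m}{m-1}\,\bar qn}+\bar q+2m+2 .
\]
\end{theorem}

The second sender changes the order of magnitude, and further senders change only the constant. Generic biases, which leave a lone sender with nothing credible to say, do not affect the leading term. Attention also has increasing returns in one sense: the number of issues the receiver can choose grows like $k^2/n$.

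The proof of Theorem~\ref{thm:threshold}(ii) is not constructive. For a single issue, an explicit protocol achieves the right order.

\begin{proposition}\label{prop:relay}
Consider two unbiased senders, a vector $r\ne0$, and integers $u,v\ge1$. If the vectors $S_2^jS_1^lr$ with $0\le l<u$ and $0\le j\le v$ span $\R^n$, then $k^*(\spn\{r\})\le u+v$. The spanning condition holds generically whenever $u(v+1)\ge n$. Hence $k^*(\spn\{r\})\le2\lceil\sqrt n\,\rceil-1$ for a generic pair.
\end{proposition}

In this protocol the first sender covers $r,S_1r,\dots,S_1^{u-1}r$ and hands her last temptation $S_1^ur$ to the second. The second sender continues the chain. At each step her direction can be adjusted by anything in the first sender's portfolio. After $v$ steps these adjustments offer $u(v+1)$ free coefficients, enough to steer the chain to zero. Finding them requires solving one linear system.

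\section{What if you cannot listen that long?}

A receiver who cannot put his target on the agenda might settle for an agenda close to it. Let $V_k(R)$ be the supremum of his equilibrium payoffs over all divisions of at most $k$ units of attention. Write $\rho_1\ge\dots\ge\rho_n$ for the eigenvalues of $R$. By Proposition~\ref{prop:char}, $V_k(R)\ge\rho_1+\dots+\rho_q$ as soon as $k$ reaches $k^*(T)$, where $T$ is spanned by the first $q$ eigenvectors.

No useful upper bound can hold for every $R$, since the receiver's favorite issues may happen to form an equilibrium agenda. I therefore fix the committee and the weights $\rho_j$, and draw the orientation of $R$ at random.

\begin{theorem}\label{thm:payoff}
There is a universal constant $C$ with the following property. Fix $1\le k<n$, generic priorities $S_1,\dots,S_m$, and arbitrary biases. Let $R=O\diag(\rho)\,O^\top$, with $O$ uniform on the orthogonal group. Then
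\[
\E\,V_k(R)\le\frac{6k}{n}\Tr R+C\rho_1\,\frac{k^2\log n+k\log m}{n}.
\]
If $m=1$, the term $k^2$ can be replaced by $k$.
\end{theorem}

An agenda chosen without regard to $R$ gives $\frac kn\Tr R$ on average, and the first term is a multiple of that. The second term bounds the further gain from choosing the best equilibrium. It depends on $m$ only logarithmically, so even a very large pool of candidates does little. The proof shows that all equilibrium agendas lie close to one of about $n^{Ck^2}m^k$ subspaces. That is too few to come near a random target.

\begin{corollary}\label{cor:phase}
Fix $m\ge2$ and $\varepsilon>0$, and let $n\to\infty$ with $q=o(n)$. Let $R$ have eigenvalue $1$ on a uniformly random $q$-dimensional subspace and eigenvalue $n^{-2}$ on its orthogonal complement. The following hold for almost every committee in each dimension.
\begin{enumerate}[(i)]
\item If $k\ge(1+\varepsilon)\sqrt{\frac m{m-1}\bar qn}$, then $V_k(R)/\Tr R\to1$ almost surely.
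\item If $k=o\big(\sqrt{qn/\log n}\big)$, then $\E\,V_k(R)/\Tr R\to0$.
\end{enumerate}
With one sender, the conclusion of (ii) holds whenever $k=o(n/\log n)$.
\end{corollary}

Here $\Tr R$ is the receiver's payoff under full information. For fixed $q$ and attention $k=n^\alpha$ with $\frac12<\alpha<1$, one generic sender is thus worth almost nothing to him, while two are worth almost everything.

\section{What is left to discuss?}

\paragraph{Commitment.} A receiver who could commit would obtain $T$ from one unbiased sender with $k=q$, by letting her choose from $S_1^{-1}T$. This rule generically distorts the other dimensions, and he would want to revise it once she responded. The factor $\sqrt{n/q}$ is the price of making the rule self-enforcing.

\paragraph{Selection.} The theorems concern the receiver's best equilibrium, and worse ones may exist. The equilibria of Theorem~\ref{thm:threshold} are regular, however. If the receiver announces his rule and is believed, the senders have only one way to respond, and he then has no reason to depart from the rule.

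\paragraph{Unrestricted responses.} If $\omega$ is Gaussian, $P_W\omega$ is the conditional mean of the state given the reports. The equilibria I construct are then perfect Bayesian equilibria of the game in which the receiver may respond in any way. Every profile of reports is sent in some state, so nothing rests on beliefs off the path. The impossibility results, by contrast, use the linearity of the receiver's rule.

\paragraph{Remaining gaps.} For fixed odd $q$, Theorem~\ref{thm:sqrt} determines $k^*$ only up to a factor $\sqrt{(q+1)/q}$. The two parts of Corollary~\ref{cor:phase} are separated by a factor $\sqrt{\log n}$. I have also not studied noise. Generic priorities can be arbitrarily close to one another, and in that case the equilibria may be very sensitive to errors in the reports.

\appendix
\section{Proofs}

\subsection{Equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
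Take an equilibrium, and let $x=(x_i)_i$. The matrices of rank $k$ form an open set and $R$ is invertible. So the receiver's first-order conditions give $\E[\omega-a]=0$ and $\E[(\omega-a)x^\top]=0$. It follows that $a=D(x-\E x)\in W$ and that $M:=\E[aa^\top]=\E[\omega a^\top]$ has range in $W$. If $w\cdot a=w\cdot\omega$ almost surely, then
\begin{equation}\label{eq:inW}
w=\E[\omega\,(\omega\cdot w)]=\E[\omega\,(a\cdot w)]=Mw\in W .
\end{equation}
Sender $i$'s first-order condition is $(S_id)\cdot(a-\omega)=d\cdot S_ib_i$ for all $d\in W_i$. Taking expectations shows that the right side is zero. Then \eqref{eq:inW} gives $S_id\in W$, which proves \eqref{eq:IC}.

Equation \eqref{eq:inW} also shows that any communicated target lies in $W$. Since $I-M=\E[(\omega-a)(\omega-a)^\top]\succeq0$, we have $M=P_WMP_W\preceq P_W$. So the receiver's payoff $\Tr(RM)$ is at most $\Tr(RP_W)$.

Conversely, suppose \eqref{eq:IC} holds. Let the columns of $D_i$ be a basis of $W_i$, and set $a_0=0$ and $x=(D^\top D)^{-1}D^\top\omega$. Then $a=P_W\omega$, and all the first-order conditions above hold. They are sufficient because every objective is concave.

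Finally, put $\tilde D=[S_1D_1\cdots S_mD_m]$. Given the rule $(0,D)$, the senders' first-order conditions are $\tilde D^\top Dx=\tilde D^\top\omega$. If $\ran\tilde D=W$, then $\tilde D^\top D$ is invertible, which proves (iii).
\end{proof}

\subsection{Equilibria as zeros of a section}

Fix $T$ and the capacities. Let $X$ be the set of tuples $\xi=(W;W_1,\dots,W_m)$ of subspaces of $\R^n$ with
\[
T\subseteq W,\qquad W_i\subseteq W,\qquad \dim W=k,\qquad\dim W_i=k_i .
\]
The $W_i$ are not required to span $W$. The space $X$ is a bundle over the Grassmannian of $(k-q)$-planes in $\R^n/T$, and its fiber is a product of Grassmannians. So $X$ is a compact connected algebraic manifold of dimension $(k-q)(n-k)+\sum_ik_i(k-k_i)$. I also write $W$, $W_i$ and $Q=\R^n/W$ for the corresponding vector bundles on $X$.

Let $h=0$ in the unbiased case and $h=1$ in the biased case. Let $\mathcal P$ be the linear space of parameters $\pi=(S_i,\beta_i)_i$, where $S_i$ is symmetric and $\beta_i:\R^n\to\R^h$ is linear. In the biased case, $\beta_i$ stands for $d\mapsto d\cdot S_ib_i$. This change of parameters is a semialgebraic diffeomorphism where the $S_i$ are positive definite, so it preserves genericity.

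Each $\pi$ defines a section $s_\pi$ of the bundle
\[
E=\textstyle\bigoplus_i\Hom(W_i,\,Q\oplus\R^h),
\]
whose $i$th component is $d\mapsto(S_id\bmod W,\ \beta_id)$. By Proposition~\ref{prop:char}, $T$ can be communicated if and only if $s_\pi$ has a zero at which the $W_i$ span $W$. Put
\[
e=\dim X-\operatorname{rank}E=k^2-\textstyle\sum_ik_i^2-q(n-k)-hk .
\]

I use two facts about a semialgebraic map $f:Z\to\mathcal P$ \citep[Sections 9.3 and 9.6]{BCR}. For generic $\pi$, the fiber $f^{-1}(\pi)$ has dimension at most $\dim Z-\dim\mathcal P$, and it is empty if this number is negative. If $Z$ and $f$ are smooth, a generic $\pi$ is a regular value.

\begin{lemma}\label{lem:generic}
The following hold for generic $\pi$. If $e<0$, then $s_\pi$ has no zero. If $s_\pi$ has a zero, then it has one at which both the $W_i$ and the $S_iW_i$ span $W$.
\end{lemma}

\begin{proof}
For each $\xi$, the linear map $\pi\mapsto s_\pi(\xi)$ is onto. To see this, identify $Q$ with $W^\perp$. Given $\varphi:W_i\to W^\perp$, the symmetric matrix $\varphi P_{W_i}+(\varphi P_{W_i})^\top$ agrees with $\varphi$ on $W_i$, and $\beta_i$ is unrestricted. Hence $Z=\{(\pi,\xi):s_\pi(\xi)=0\}$ is a vector bundle over $X$, of total dimension $\dim\mathcal P+e$. The first claim follows.

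Let $Z_0\subseteq Z$ be the set on which one of the two spanning conditions fails. Because $\sum_ik_i=k$, the points $\xi$ at which the $W_i$ fail to span $W$ form a set of lower dimension in $X$. Over any other $\xi$, the determinant of the map $\bigoplus_iS_i|_{W_i}:W\to W$ is a polynomial on the fiber of $Z$. It is not identically zero, since it equals $1$ at $S_i=I$, $\beta_i=0$. So $\dim Z_0<\dim Z$.

For generic $\pi$, the fiber of $Z_0$ over $\pi$ therefore has dimension less than $e$. The fiber of $Z$, if nonempty, is a manifold of dimension $e$. It must contain a point outside $Z_0$.
\end{proof}

It remains to find a zero. For the next two lemmas, assume the hypotheses of Theorem~\ref{thm:threshold}(ii), and put
\[
k'=\tfrac k2,\qquad k_i'=\tfrac{k_i}2,\qquad q'=\tfrac q2,\qquad N=\big\lfloor\tfrac{n-k}2\big\rfloor,\qquad g=\big\lfloor\tfrac kq\big\rfloor,\qquad c=\tfrac{k-\kappa}2-\delta .
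\]
Condition \eqref{eq:suff} gives $c\ge1$ and $gc\ge N$. Define a complex projective manifold $X_\C$ in the same way as $X$, using subspaces of $\C^{k'+N}$ of dimensions $q'$, $k'$ and $k_i'$. On it, let
\[
E_\C=\textstyle\bigoplus_i\Hom(W_i,\,Q\oplus\C^\delta).
\]

\begin{lemma}\label{lem:complex}
The top Chern class of $E_\C$ is nonzero in $H^*(X_\C;\Q)$.
\end{lemma}

\begin{proof}
Arbitrary complex matrices $S_i$ and linear maps $\beta_i:\C^{k'+N}\to\C^\delta$ define holomorphic sections of $E_\C$ as before, and these sections generate every fiber. It suffices to find one such section with a zero at which its derivative is onto. Indeed, all nearby sections then have zeros. By Sard's theorem, one of them is transverse to the zero section. Its zero set is a nonempty projective submanifold dual to the top Chern class, and such a submanifold has a nonzero homology class.

\emph{The section.} Write $\C^{k'+N}=W\oplus Q$, with a basis $e_1,\dots,e_{k'}$ of $W$ and with $Q=\C^N$. Assign each index $j$ to a sender $i(j)$, giving $k_i'$ indices to sender $i$. Let $W_i$ be spanned by her basis vectors and $W_{-i}$ by the others. Partition the indices into sets $J_1,\dots,J_{q'}$, each of size at least $g$. The choice of target does not affect the isomorphism type of $(X_\C,E_\C)$, so take
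\[
T=\spn\Big\{\textstyle\sum_{j\in J_t}e_j:\ t=1,\dots,q'\Big\}.
\]

Choose distinct numbers $\alpha_1,\dots,\alpha_{k'},\lambda_1,\dots,\lambda_N$, and let $\Lambda=\diag(\lambda)$. Partition $\{1,\dots,N\}$ into at most $c$ blocks of size at most $g$. Let $U\subseteq Q$ be spanned by the indicator vectors of the blocks. On any one block, the vectors $\big(1/(\lambda_l-\alpha_j)\big)_l$ with $j\in J_t$ form a Cauchy matrix with at least as many columns as rows, so they span. Hence
\begin{equation}\label{eq:cauchy}
\textstyle\sum_{j\in J_t}(\Lambda-\alpha_j)^{-1}U=Q\qquad\text{for every }t .
\end{equation}

Let $\beta_i$ vanish on $W_i\oplus Q$ and map $W_{-i}$ onto $\C^\delta$. The space $W_{-i}\cap\ker\beta_i$ has dimension $k'-k_i'-\delta\ge c$. So some linear map $B_i:W_{-i}\to Q$ sends it onto $U$. Define $S_i$ by
\[
S_ie_j=\alpha_je_j\ \text{ if }i(j)=i,\qquad S_i=B_i\ \text{ on }W_{-i},\qquad S_i=\Lambda\ \text{ on }Q .
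\]
The resulting section vanishes at $(W;W_1,\dots,W_m)$.

\emph{Its derivative.} Nearby points of $X_\C$ have coordinates $z_j\in Q$ and $y_j\in W_{-i(j)}$, subject to $\sum_{j\in J_t}z_j=0$ for each $t$. The new $W$ is the graph of the map $F:e_j\mapsto z_j$. The new $W_i$ is spanned by the vectors $(I+F)(e_j+y_j)$ with $i(j)=i$. The new quotient is identified with $Q$ by $(w,z)\mapsto z-Fw$. In these coordinates, the derivative of the section is
\[
(z_j,y_j)_j\longmapsto\Big((\Lambda-\alpha_j)z_j+B_{i(j)}y_j,\ \ \beta_{i(j)}y_j\Big)_j .
\]
Prescribe any value $(v_j,\zeta_j)_j$. Choose $y_j$ with $\beta_{i(j)}y_j=\zeta_j$, and set $z_j=(\Lambda-\alpha_j)^{-1}(v_j-B_{i(j)}y_j)$. We may still change $y_j$ by elements of $W_{-i(j)}\cap\ker\beta_{i(j)}$, which moves $B_{i(j)}y_j$ by an arbitrary element of $U$. By \eqref{eq:cauchy}, we can do so in a way that makes $\sum_{j\in J_t}z_j=0$ for every $t$. So the derivative is onto.
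\end{proof}

The next lemma uses two standard presentations of cohomology rings. In both, $A$ is the tautological subbundle and $B$ the quotient bundle. Total Pontryagin and Chern classes are written $p(\cdot)$ and $c(\cdot)$.
\begin{enumerate}[(a)]
\item The rational cohomology of the Grassmannian of unoriented $2u$-planes in $\R^{2u+2v}$ or $\R^{2u+2v+1}$ is generated by $p_1(A),\dots,p_u(A)$ and $p_1(B),\dots,p_v(B)$, subject only to $p(A)p(B)=1$ \citep{Borel,Takeuchi}.
\item Let $F$ be a complex bundle of rank $u+v$ over $Y$. The cohomology of the bundle of $u$-planes in $F$ is generated over $H^*(Y)$ by $c_1(A),\dots,c_u(A)$ and $c_1(B),\dots,c_v(B)$, subject only to $c(A)c(B)=c(F)$ \citep[Section 14.6]{Fulton}.
\end{enumerate}

\begin{lemma}\label{lem:real}
Every continuous section of $E$ has a zero.
\end{lemma}

\begin{proof}
I first construct a ring isomorphism $\Phi:H^*(X_\C;\Q)\to H^*(X;\Q)$. It sends the Chern classes of $W$, $W_i$ and $Q$ to the Pontryagin classes of the real bundles with the same names.

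For the base Grassmannians, $\Phi$ exists by (a) and (b), since $T$ is a trivial bundle. Now add the Grassmann bundles for $W_1,\dots,W_m$ one at a time. At each step, (b) and the Whitney formula for rational Pontryagin classes extend $\Phi$ to a ring homomorphism. Choose monomials in Chern classes that restrict to a basis of the cohomology of the complex fiber. By (a), their images restrict to a basis for the real fiber. By the Leray--Hirsch theorem, both rings are free modules over the previous stage on these monomials. So the extension is an isomorphism.

Next, let $F=Q\oplus\R^{2\delta}$ if $n$ is even, and let $F=Q\oplus\R$ if $n$ is odd. Then $F$ has rank $2(N+\delta)$ and contains $Q\oplus\R^h$. A section of $E$ is therefore also a section of $E^+=\bigoplus_i\Hom(W_i,F)$, with the same zeros. Since $W_i$ and $F$ have even rank, $\Hom(W_i,F)$ is orientable.

To compute its Euler class, use the splitting principle. Pass to a connected space over $X$, injectively on rational cohomology, on which $W_i$ and $F$ are sums of oriented plane bundles with Euler classes $\sigma_l$ and $\tau_j$. Regard two such plane bundles $L,L'$ as complex lines. Then $\Hom_\R(L,L')\cong(\bar L\otimes_\C L')\oplus(L\otimes_\C L')$. So the Euler class of $\Hom(W_i,F)$ is
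\[
\pm\textstyle\prod_{l,j}(\tau_j^2-\sigma_l^2),\qquad\text{where}\quad p(W_i)=\prod_l(1+\sigma_l^2),\quad p(F)=\prod_j(1+\tau_j^2).
\]
On $X_\C$, the top Chern class of $\Hom(W_i,Q\oplus\C^\delta)$ is the product of the differences of Chern roots. The two classes are thus the same polynomial, up to sign, in Pontryagin and Chern classes respectively. Since $p(F)=p(Q)$, the Euler class of $E^+$ equals $\pm\Phi(c_{\mathrm{top}}(E_\C))$. This is nonzero by Lemma~\ref{lem:complex}. A bundle with a nowhere vanishing section has zero Euler class, so the lemma follows.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If the inequality in (i) fails, then $e<0$. By Lemma~\ref{lem:generic} and Proposition~\ref{prop:char}, a generic committee cannot communicate $T$. Under the hypotheses of (ii), Lemma~\ref{lem:real} gives a zero of $s_\pi$ for every $\pi$. For generic $\pi$, Lemma~\ref{lem:generic} gives a zero at which both spanning conditions hold. By Proposition~\ref{prop:char}, this zero describes a regular equilibrium that communicates $T$.
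\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $\gamma=1-1/m$, so that $\gamma\ge\frac12$. There are finitely many capacity vectors with $k<n$, so Theorem~\ref{thm:threshold} applies to all of them at once.

Since $\sum_ik_i^2\ge k^2/m$, communicating $T$ requires $q(n-k)\le\gamma k^2$. This also holds trivially at $k=n$. It implies $\big(k+\frac q{2\gamma}\big)^2\ge qn/\gamma$, which gives the lower bound.

For the upper bound, note first that $k^*(T)\le n$. This is immediate for an unbiased committee. For a generic biased one, take $W_1=(S_1b_1)^\perp$, and let $W_2$ be a line in $(S_2b_2)^\perp$ that is not contained in $W_1$.

Now let $k$ be the least multiple of $2m$ that is at least $\sqrt{\bar qn/\gamma}+\bar q+2$. If $k\ge n$, we are done. Otherwise, set $k_i=k/m$ and enlarge $T$ to dimension $\bar q$. Then
\[
\lfloor k/\bar q\rfloor\,(\gamma k-2)\ge\frac{k-\bar q}{\bar q}\;\gamma\,(k-4)\ge n .
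\]
So \eqref{eq:suff} holds, and $k^*(T)\le k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relay}]
Let $K=\spn\{S_1^lr:0\le l<u\}$. By the spanning condition, some $y_0,\dots,y_v\in K$ satisfy
\[
S_2^vS_1^ur+\textstyle\sum_{j=0}^vS_2^{v-j}y_j=0 .
\]
Put $d_0=S_1^ur+y_0$, and put $d_j=S_2d_{j-1}+y_j$ for $j=1,\dots,v$. Then $d_v=0$. Let $L=\spn\{d_0,\dots,d_{v-1}\}$ and $W=K+L$. We have $r\in W$, $S_1K\subseteq W$, $S_2L\subseteq W$ and $\dim W\le u+v$. Take $W_1=K$, let $W_2\subseteq L$ be a complement of $K$ in $W$, and apply Proposition~\ref{prop:char}.

The spanning condition fails on an algebraic set, so one example proves genericity. Choose orthonormal coordinates in which $r$ has no zero entry. Choose $n$ distinct points $(\sigma_l,\tau_l)$ of the grid $\{1,\dots,u\}\times\{1,\dots,v+1\}$, and let $S_1=\diag(\sigma)$ and $S_2=\diag(\tau)$. Polynomials of degree less than $u$ in one variable and at most $v$ in the other interpolate every function on the grid. So the condition holds. The last claim follows by taking $u=\lceil\sqrt n\,\rceil$ and $v=u-1$.
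\end{proof}

\subsection{The value of attention}

Below, $C$ denotes a universal constant that may change from line to line, and $\|\cdot\|$ is the Frobenius norm. I use the following theorem of \citet{Warren}. If $J\ge p$, then $J$ real polynomials of degree at most $\Delta$ in $p$ variables take at most $(4\mathrm e\Delta J/p)^p$ sign patterns with no zero entry.

\begin{lemma}\label{lem:net}
Fix generic $S_1,\dots,S_m$ and $1\le k<n$. There is a set $\mathcal N$ of orthogonal projections of rank at most $k$, with
\[
\log|\mathcal N|\le C(k^2\log n+k\log m),
\]
such that $P_W$ is within distance $n^{-2}$ of $\mathcal N$ for every equilibrium agenda $W$ of dimension at most $k$.
\end{lemma}

\begin{proof}
It suffices to treat agendas of dimension exactly $k$, and to fix one of the at most $m^k$ assignments $j\mapsto i(j)$ of the columns of $D$ to senders. Let $\mathcal D$ be the set of matrices $D=[d_1\cdots d_k]$ of rank $k$ with $S_{i(j)}d_j\in\ran D$ for all $j$. By Proposition~\ref{prop:char}, every equilibrium agenda is the range of such a matrix, whatever the biases.

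\emph{Step 1: few parameters.} For fixed $D$, membership in $\mathcal D$ imposes $k(n-k)$ independent linear conditions on $(S_i)_i$, as in Lemma~\ref{lem:generic}. So $\dim\mathcal D\le nk-k(n-k)=k^2$ for generic priorities.

For $A\in\R^{k\times k}$, define a linear operator on $\R^{n\times k}$ by
\[
L_A(D)=[S_{i(1)}d_1\cdots S_{i(k)}d_k]-DA .
\]
Every $D\in\mathcal D$ lies in $\ker L_A$ for some $A$. The matrices of rank $k$ then form a nonempty open subset of that kernel, and they all belong to $\mathcal D$. Hence $s:=\dim\ker L_A\le k^2$.

Let $\Pi_s(A)$ be the coefficient of $t^{s-1}$ in $\adj(tI+L_A^\top L_A)$. Its entries are polynomials in $A$ of degree at most $2(nk-1)$. Diagonalizing $L_A^\top L_A$ shows that, when the kernel has dimension $s$, $\Pi_s(A)$ is a positive multiple of the orthogonal projection onto it. So $D=\Pi_s(A)z$ for some $z\in\R^{nk}$ with at most $k^2$ nonzero entries.

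Fixing $s$ and the support of $z$ covers $\mathcal D$ by at most $k^2(nk)^{k^2}$ families $\theta\mapsto D(\theta)$. Each is a polynomial map of degree at most $2nk$ in $p=2k^2$ variables.

\emph{Step 2: covering one family.} Where $D(\theta)$ has rank $k$, the projection $P(\theta)$ onto its range is a positive multiple of $D\adj(D^\top D)D^\top$. This matrix is a polynomial in $\theta$ of degree at most $\Delta=4n^3$.

Take a maximal set of projections $P(\theta)$ whose pairwise distances are at least $n^{-2}$, and let $\nu$ be its size. It covers the family at radius $n^{-2}$. Comparing volumes in $\R^{n\times n}$ gives the crude bound $\log\nu\le Cn^3$. All these projections have norm $\sqrt k$, so any two make an angle of at least $n^{-3}$. For a standard Gaussian matrix $\Gamma$, the signs of $\Tr(\Gamma P)$ and $\Tr(\Gamma P')$ therefore differ with probability at least $1/(4n^3)$.

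By a union bound over pairs, some $J=p+\lceil8n^3\log\nu\rceil\le Cn^6$ matrices $\Gamma$ give the $\nu$ projections distinct sign patterns with no zero entry. Warren's theorem yields $\nu\le(4\mathrm e\Delta J/p)^p\le n^{Ck^2}$. Summing over families, assignments and dimensions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:payoff}]
Let $\Sigma=\diag(\rho)$, and define the convex function
\[
f(Y)=\max_{P\in\mathcal N}\|PY\Sigma^{1/2}\|^2 .
\]
We have $\|R\|\le\rho_1\sqrt n$. So Proposition~\ref{prop:char} and Lemma~\ref{lem:net} give $V_k(R)\le f(O)+\rho_1/n$.

I compare $O$ with a Gaussian matrix by a standard argument \citep[see][]{Tropp}. Let $G$ be a standard Gaussian $n\times n$ matrix, with polar decomposition $G=OH$. Then $O$ is uniform and independent of $H$, and $\E H=\mu I$ for a scalar $\mu$. We have $\E\Tr H^2=n^2$ and $\E\Tr H^4=n^2(2n+1)$. H\"older's inequality therefore gives $\mu^2\ge n^2/(2n+1)\ge n/3$. Since $\E[G\mid O]=\mu O$, Jensen's inequality gives
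\[
\E f(O)\le\tfrac3n\,\E f(G).
\]

For fixed $P$, the variable $\|PG\Sigma^{1/2}\|^2$ equals $\sum_j\rho_j\chi_j$, where the $\chi_j$ are independent chi-square variables with at most $k$ degrees of freedom. Using $(1-t)^{-1/2}\le\exp(t)$ for $0\le t\le\frac12$,
\[
\E\exp\Big(\frac{\|PG\Sigma^{1/2}\|^2}{4\rho_1}\Big)\le\prod_j\Big(1-\frac{\rho_j}{2\rho_1}\Big)^{-k/2}\le\exp\Big(\frac{k\Tr R}{2\rho_1}\Big).
\]
Summing over $\mathcal N$ and applying Jensen's inequality again gives
\[
\E f(G)\le2k\Tr R+4\rho_1\log|\mathcal N| .
\]
Combining these bounds proves the first claim. If $m=1$ and $S_1$ has distinct eigenvalues, at most $(n+1)^k$ subspaces of dimension at most $k$ are invariant under $S_1$. Taking $\mathcal N$ to be their projections proves the second.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
Here $\rho_1=1$ and $q\le\Tr R\le q+1/n$. By Fubini's theorem, almost every committee satisfies Theorem~\ref{thm:sqrt} for almost every target. In case (i), $\bar q+2m+2=o(\sqrt{\bar qn})$. So for large $n$ the receiver can have his $q$ leading issues communicated, and $q\le V_k(R)\le\Tr R$. The other claims follow on dividing the bounds in Theorem~\ref{thm:payoff} by $\Tr R$.
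\end{proof}

\end{document}
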